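\documentclass[aps,prl,preprint,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Quenching of spin tunneling\\ through a barrier of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a spin $S$ with a quadratic hard-axis anisotropy and a symmetric easy-axis barrier of any shape that has no intermediate wells. We prove that its ground-state tunnel splitting vanishes at no fewer than $2S$ distinct magnetic fields. All the quenching fields lie on the hard axis, and zero is one of them exactly when $S$ is half-integral. This extends the exact solution for a parabolic barrier to axial anisotropy of every order. The proof rests on an oscillation theorem for the ground state and involves no approximation.
\end{abstract}

\pacs{75.45.+j, 75.50.Xx, 75.30.Gw, 03.65.Vf}
\maketitle

Interference can switch off the tunneling of a nanomagnet altogether. Loss, DiVincenzo, and Grinstein~\cite{LDG}, and von Delft and Henley~\cite{DH}, showed that in zero field the two paths between opposite easy directions cancel for half-integral spin~\cite{VH} and add for integral spin. Garg~\cite{G93} found that a field along the hard axis produces the same cancellation at $2S$ equally spaced values, and the resulting oscillations were seen in the molecule Fe$_8$~\cite{WS}. For purely quadratic anisotropy the theory is now complete. Ke\c{c}ecio\u{g}lu and Garg~\cite{KG} located all the degeneracies exactly, and Ghassemi Tabrizi~\cite{GT} recently proved that each is a linear cone. Both proofs use a rotated frame in which the Hamiltonian is tridiagonal, a property that higher-order anisotropy destroys. Beyond the quadratic model there are semiclassical treatments~\cite{WKB,KG2} and Bruno's sum rule~\cite{Br}. The sum rule fixes the total topological charge of the ground-state degeneracies at $2S$, but it does not say where they lie or how many are distinct. These are real questions: in Fe$_8$ a very small fourth-order transverse term removes six of the ten quenches from the positive hard axis~\cite{WS,KG2,Br,LG}.

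In this letter we answer both questions for an anisotropy barrier of any height and any profile without intermediate wells. We prove that {\it tunneling in the ground state is quenched at $2S$ or more distinct fields on the hard axis, at no field off that axis, and at zero field if and only if the spin is half-integral}. The spin-parity effect of Ref.~\cite{LDG}, including its converse, is the zero-field part of this statement. For experiment, it means that higher-order axial terms can shift the quenching fields but can neither reduce their number below $2S$ nor push them off the axis, as long as the barrier develops no new well. The mechanism is a count of nodes. The ground state loses $2S$ nodes as the field sweeps along the hard axis, and it can lose them only one at a time, at level crossings.

We begin with the model. As in Ref.~\cite{LDG}, the easy, medium, and hard axes are $x$, $y$, and $z$. The Hamiltonian is
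\begin{equation}
H=U(S_x)+KS_z^2-{\bf h}\cdot{\bf S},\qquad K>0, \label{H}
\end{equation}
where ${\bf h}$ is the field in energy units and $U(m)$ is a real function of $m=-S,\dots,S$. Up to a constant, the Hamiltonian $K_zS_z^2+K_yS_y^2$ of Ref.~\cite{LDG} is the case $U=-K_ym^2$, $K=K_z-K_y$. Since $S_z^2-S_y^2=2S_z^2+S_x^2-S(S+1)$, Eq.~(\ref{H}) covers axial terms of all orders together with the usual rhombic term. We call $U$ a {\it simple barrier} if
\begin{equation}
U(-m)=U(m),\qquad U(m)\ge U(m+1)\quad\mbox{for } 0\le m\le S-1. \label{simple}
\end{equation}
For example, $-Dm^2+Bm^4$ with $D\ge0$ is simple whenever $B\le D/(2S^2-2S+1)$. A {\it quenching field} is a value of ${\bf h}$ at which the two lowest energies $E_0$ and $E_1$ coincide. For ${\bf h}$ along $z$, states have a parity under rotation by $\pi$ about $z$. We shall prove the following.

(a) {\it For every $U$, the ground level is at most doubly degenerate, and it is nondegenerate if $h_y\ne0$.}

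(b) {\it For a simple barrier, every quenching field has $h_x=h_y=0$.}

(c) {\it For a simple barrier, there are at least $2S$ distinct quenching fields at which the parity of the ground state reverses. Zero is a quenching field if and only if $S$ is half-integral.}

(d) {\it For a simple barrier, the splitting opens linearly when the field leaves a quenching value in any direction perpendicular to the hard axis.}

(e) {\it If $U$ is concave, but not necessarily even, there are at least $2S$ distinct quenching fields.}

The number $2S$ cannot be raised, since the quadratic model has exactly that many~\cite{KG,GT}.

All five statements come from one reduction of the Schr\"odinger equation. Set $K=1$ and $n=2S+1$. Label the eigenstates of $S_x$ by $j=1,\dots,n$, with eigenvalues $m_j=j-S-1$, and choose their phases so that
\[
(S_z)_{j,j+1}=J_j\equiv\tfrac12\sqrt{j(n-j)},\qquad (S_y)_{j,j+1}=-iJ_j .
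\]
Up to a phase, the $\pi$ rotation about $z$ is then the reflection $(Ra)_j=a_{n+1-j}$. The ground states are the null vectors of the positive semidefinite matrix
\begin{equation}
M=H-E_0=A^2-V-h_yS_y,\qquad A=S_z-h_z/2, \label{M}
\end{equation}
where $V$ is diagonal, with $V_j=E_0+h_z^2/4-U(m_j)+h_xm_j$. The matrix $M$ has five diagonals. Its outermost entries are $p_j\equiv M_{j,j+2}=J_jJ_{j+1}>0$, and ${\rm Im}\,M_{j,j+1}=h_yJ_j$.

The leading blocks of $M$ of order at most $n-2$ are positive definite. Indeed, a null vector $y$ of such a block, padded with zeros, would obey $y^\dagger My=0$ and hence $My=0$. But if $y_k$ is its last nonzero entry, then $(My)_{k+2}=p_ky_k\ne0$. We may therefore eliminate the first $n-2$ unknowns from $Ma=0$ in order, with pivots
\begin{equation}
d_j=\min\{y^\dagger My:\ y_j=1,\ y_k=0\mbox{ for }k>j\}>0. \label{piv}
\end{equation}
Eliminating $a_j$ changes only the $2\times2$ block in rows and columns $j+1$ and $j+2$. Every ground state thus obeys a {\it three-term} recursion,
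\begin{equation}
d_ja_j+f_ja_{j+1}+p_ja_{j+2}=0,\qquad 1\le j\le n-2, \label{rec}
\end{equation}
where $f_1=M_{12}$ and
\begin{equation}
f_j=M_{j,j+1}-\frac{p_{j-1}}{d_{j-1}}f_{j-1}^*,\qquad 2\le j\le n-1. \label{f}
\end{equation}
The two remaining equations form a $2\times2$ block acting on $(a_{n-1},a_n)$, with off-diagonal entry $f_{n-1}$.

By Eq.~(\ref{rec}), any two consecutive entries determine a ground state. The ground level is therefore at most doubly degenerate, and degeneracy requires the last block to vanish. The imaginary part of Eq.~(\ref{f}) reads
\[
{\rm Im}\,f_j=h_yJ_j+\frac{p_{j-1}}{d_{j-1}}\,{\rm Im}\,f_{j-1}.
\]
If $h_y\ne0$, every ${\rm Im}\,f_j$ has the sign of $h_y$, so $f_{n-1}\neq0$. This proves (a)~\cite{foota}. From now on $h_y=0$, so that $M$ is real.

Two facts about a degenerate ground level will be used repeatedly. Let $u,v$ be a real basis for it, and let $w_j=u_jv_{j+1}-u_{j+1}v_j$ be their Wronskian. It cannot vanish, since otherwise a nonzero ground state would have two consecutive zeros. Equation (\ref{rec}) gives
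\begin{equation}
w_{j+1}=\frac{d_j}{p_j}\,w_j. \label{w}
\end{equation}
The first fact is thus that {\it all the $w_j$ have the same sign}, which we take to be positive. The second follows from $[M,A]=-[V,A]$. For any real vectors $u$ and $v$,
\begin{equation}
\sum_{j=1}^{n-1}(V_{j+1}-V_j)J_jw_j=(Mu)^TAv-(Au)^TMv, \label{bal}
\end{equation}
and {\it for two ground states this sum is zero}. Neither fact uses the particular values of the $J_j$. Both hold for any positive semidefinite $M=A^2-V$ with $V$ diagonal and $A$ real, symmetric, and tridiagonal with positive off-diagonal entries $J_j$. In particular, {\it such a matrix cannot have two independent null vectors if $V$ is monotonic and not constant}.

We now show that an easy-axis field always lifts the degeneracy of a simple barrier. Suppose that the ground level is degenerate with $h_x\ne0$. Applying $R$ if necessary, we may take $h_x>0$. For $j<n/2$ put $\delta_j=U(m_{j+1})-U(m_j)\ge0$. Pairing the bonds $j$ and $n-j$ in Eq.~(\ref{bal}), we obtain
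\begin{equation}
h_x\sum_{j=1}^{n-1}J_jw_j+\sum_{j<n/2}\delta_jJ_j\,(w_{n-j}-w_j)=0. \label{bias}
\end{equation}
The first term is positive, so it suffices to show that $q_j\equiv w_{n-j}/w_j\ge1$ for $j<n/2$.

The reflected matrix $M'=RMR=M+2h_xS_x$ has the null vectors $Rv$ and $Ru$, whose Wronskian is $w_{n-j}$. Since $m_j<0$ for $j<n/2$, Eq.~(\ref{piv}) shows that the pivots of $M'$ satisfy $d_j'\le d_j$ in this range. Equation (\ref{w}), applied to both matrices, then gives $q_{j+1}/q_j=d_j'/d_j\le1$. Let $k$ be the largest integer below $n/2$. We have $q_1\ge\dots\ge q_k\ge q_{k+1}$, where $q_{k+1}=1$ for even $n$ and $q_{k+1}=1/q_k$ for odd $n$. In either case $q_k\ge1$. This contradicts Eq.~(\ref{bias}) and proves (b).

We turn next to the hard axis, where $M$ commutes with $R$. Two independent ground states cannot have the same parity, since their Wronskian would obey $w_{n-j}=-w_j$. A degenerate ground level thus consists of one even state $a^+$ and one odd state $a^-$, so the quenches are crossings between the two parity sectors, as in the quadratic model~\cite{G95}. They are finite in number. To see this, take the product of all differences between an even and an odd level. It is the resultant of two characteristic polynomials, and hence a polynomial in $h_z$, of degree at most $n^2/4$. It is not identically zero, because the spectrum at large $h_z$ is nondegenerate.

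The central step is that {\it a ground state of definite parity has nonzero amplitude at $m=\pm S$}. Suppose instead that $a_1=0$. Restrict $M$ to the parity sector of $a$, using the normalized basis $|j\rangle\pm|n+1-j\rangle$ with $j\le(n+1)/2$ (the central vector is absent from the odd sector). In this basis $A$ is still tridiagonal with positive off-diagonal entries, and $V_j$ is nonincreasing by Eq.~(\ref{simple}).

Now deepen the wells, by replacing $V_1$ with $V_1+t$. Because $a_1=0$, the vector $a$ remains a null vector for every $t$. On its orthogonal complement within the sector, the matrix is positive definite at $t=0$. It has a negative eigenvalue there for large $t$, since the complement contains the first basis vector. At some $t>0$ the matrix is therefore positive semidefinite with two independent null vectors. But its potential is then monotonic and not constant, which we have shown to be impossible. Hence $a_1\ne0$, and $a_n=\pm a_1\ne0$.

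This allows Sturm's classical argument~\cite{GK} to be carried over to our five-term problem. For a real ground state of definite parity, let $N(a)$ be the number of sign changes in $a_1,\dots,a_n$, with zeros skipped. The end entries are nonzero, and by Eq.~(\ref{rec}) an interior zero lies between nonzero entries of opposite sign. Every real vector close enough to $a$ therefore has the same number of sign changes. It follows that $N$ is constant between successive quenching fields. Comparing $a_1$ with $a_n$ shows that the parity is $(-1)^N$.

As $h_z$ approaches a quenching field from either side, the normalized ground state tends, up to sign, to $a^+$ or $a^-$. Thus $N$ equals $N(a^+)$ or $N(a^-)$ on each side. To compare these two numbers, join the points $(a_j^+,a_j^-)$ of the plane, in order, by straight segments. Since the Wronskian has a fixed sign, this path avoids the origin and its polar angle is strictly monotonic. The path therefore crosses the two coordinate axes alternately. The numbers of these crossings are $N(a^+)$ and $N(a^-)$, which consequently differ by at most one. So {\it $N$ changes by at most one at each quenching field}.

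For $h_z\to+\infty$ the ground state tends to the state $S_z=S$. All its entries are positive, so $N=0$. For $h_z\to-\infty$ it tends to the state $S_z=-S$, whose entries alternate in sign, so $N=2S$. For each $k=0,\dots,2S-1$ there is thus a quenching field at which $N$ passes between $k$ and $k+1$. These $2S$ fields are distinct, and the parity reverses at each of them.

It remains to examine zero field. The matrix $T={\rm diag}[(-1)^j]$ maps $H(h_z)$ to $H(-h_z)$, so the quenching fields are symmetric about the origin. It also obeys $TR=(-1)^{2S}RT$. For half-integral $S$, it maps a zero-field ground state to one of opposite parity, and we recover the degeneracy of Refs.~\cite{LDG,DH,VH}. For integral $S$, suppose that the zero-field ground level were degenerate. Then $a^+$ and $a^-$ would each be an eigenvector of $T$. Since $a_1^\pm\ne0$, both would vanish at every even $j$, giving $w_1=0$, which is impossible. This completes the proof of (c).

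The case $S=2$ illustrates both the result and the role of Eq.~(\ref{simple}). Put $U(2)=0$, $c_1=U(1)$, $c_2=U(0)-U(1)$, and $h=h_z$. The odd and even blocks of $H$ are
\[
\begin{pmatrix}1&-h\\-h&1+c_1\end{pmatrix},\qquad
\begin{pmatrix}1&-h&\sqrt3\\-h&4+c_1&-\sqrt3h\\ \sqrt3&-\sqrt3h&3+c_1+c_2\end{pmatrix}.
\]
For $c_1,c_2\ge0$ and $h\ne0$, the lowest odd level is $1-\eta$, where $\eta>0$ and $h^2=\eta(\eta+c_1)$. It is also an even level when
\begin{equation}
\eta^3+(c_1-3)\eta^2-(1+3c_1+c_2)\eta+c_1+3=0. \label{cubic}
\end{equation}
This cubic has a negative root, so it has at most two positive ones. Together with (c), this gives exactly four quenching fields. For the parabola, $c_1=3c_2$, they are Garg's equally spaced values $\pm\sqrt{1+c_2}$ and $\pm3\sqrt{1+c_2}$. If instead $c_2\to\infty$ at fixed $c_1$, the inner pair tends to zero and the outer pair to infinity. The equal spacing is thus special to the parabola, while the number of quenches is not. On the other hand, for $c_2>0$ and $c_1=-3/(c_2+2)$ the two blocks have the same lowest eigenvalue at $h=0$. When $c_2$ is large, a very slight violation of Eq.~(\ref{simple}) is thus enough to make an integral spin degenerate in zero field.

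Finally, we consider how the degeneracies open, and what survives when the barrier is not symmetric. Both matters depend on the $2\times2$ matrices of $S_y$ and $S_x$ within a degenerate ground level. The first is purely imaginary, and it is nonzero because $u^TS_yv=-i\sum_jJ_jw_j$. The second is real, and we claim that it is not a multiple of the identity, provided that $V$ has a single valley. By this we mean that, for some $j_0$, the increments $V_{j+1}-V_j$ are nonpositive for $j<j_0$ and nonnegative for $j>j_0$. This condition holds for a simple barrier at $h_x=0$, and for concave $U$ at any $h_x$.

Suppose that $S_x$ acts as a number $\xi$ within the level. Let $M(\epsilon)=M+\epsilon(S_x-\xi)$, and let a dot denote $d/d\epsilon$ at $\epsilon=0$. The vector $(S_x-\xi)u$ is orthogonal to the null space of $M$, so we can solve $M\dot u=-(S_x-\xi)u$. Then $M(\epsilon)(u+\epsilon\dot u)=O(\epsilon^2)$, and likewise for $v$. For small $\epsilon$ the pivots remain positive, so these corrected vectors satisfy Eq.~(\ref{w}), and make the sum in Eq.~(\ref{bal}) vanish, up to $O(\epsilon^2)$. With $s_j=\dot w_j/w_j$, the first-order terms give
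\begin{equation}
s_{j+1}-s_j=\frac{\dot d_j}{d_j},\qquad
\sum_j(V_{j+1}-V_j)J_jw_j\,(s_j-s_{j_0})=\sum_jJ_jw_j>0. \label{first}
\end{equation}
In the second relation we used the zeroth-order identity to subtract $s_{j_0}$.

To find the sign of $\dot d_j$, let $y$ be the ground state with $y_j=1$ and $y_{j+1}=0$. The first $j-1$ rows of $My=0$ involve only $y_1,\dots,y_{j+1}$. Hence $y$, truncated after entry $j$, is the minimizer in Eq.~(\ref{piv}), and
\[
\dot d_j=\sum_{k\le j}(m_k-\xi)y_k^2 .
\]
The same sum over all $k$ is zero by assumption, and $m_k$ increases with $k$. Every partial sum is therefore nonpositive, so $s_j$ is nonincreasing. Each term on the left of the second relation in Eq.~(\ref{first}) is then nonpositive, a contradiction. This proves the claim. No nonzero real combination of $S_x$ and $S_y$ is a multiple of the identity within the level, and (d) follows from degenerate perturbation theory.

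For (e), we may assume that the quenching fields are finite in number. Bruno's sum rule~\cite{Br} states that the Chern numbers of the ground state, on small spheres about these fields, add up to $2S$~\cite{footb}. Near one of them the two lowest levels are separated from the rest, by (a). They are described by a smooth matrix $c({\bf h})+{\bf b}({\bf h})\cdot\boldsymbol{\tau}$, where $\boldsymbol{\tau}$ are Pauli matrices, and the Chern number is, up to sign, the local degree of the map ${\bf b}$. We have just shown that the derivative of ${\bf b}$ has rank at least two. In suitable coordinates, therefore, ${\bf b}=(\zeta_1,\zeta_2,F(\zeta_1,\zeta_2,\zeta_3))$. This map can be deformed to $(\zeta_1,\zeta_2,F(0,0,\zeta_3))$ without creating zeros on the sphere, so its degree is $0$ or $\pm1$. At least $2S$ distinct quenching fields are needed to satisfy the sum rule, which proves (e).

In summary, the spin-parity effect and the hard-axis quenches that accompany it hold exactly for every simple barrier, at every spin and every strength of the quadratic hard-axis anisotropy. They do not depend on the solvability of the quadratic model. Our results concern the ground level of a single collective spin. They exclude transverse terms of fourth order, as the example of Fe$_8$ shows they must. We have not proved that the number of quenching fields is always exactly $2S$: for a general simple barrier we know that it lies between $2S$ and $(2S+1)^2/4$.

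\begin{thebibliography}{99}
\bibitem{LDG} D. Loss, D. P. DiVincenzo, and G. Grinstein, Phys. Rev. Lett. {\bf 69}, 3232 (1992).
\bibitem{DH} J. von Delft and C. L. Henley, Phys. Rev. Lett. {\bf 69}, 3236 (1992).
\bibitem{VH} The connection with Kramers degeneracy was noted by J. L. van Hemmen and A. S\"ut\H{o}, Europhys. Lett. {\bf 1}, 481 (1986).
\bibitem{G93} A. Garg, Europhys. Lett. {\bf 22}, 205 (1993).
\bibitem{WS} W. Wernsdorfer and R. Sessoli, Science {\bf 284}, 133 (1999).
\bibitem{KG} E. Ke\c{c}ecio\u{g}lu and A. Garg, Phys. Rev. B {\bf 63}, 064422 (2001); arXiv:cond-mat/0003319.
\bibitem{GT} S. Ghassemi Tabrizi, {\it Hidden symmetry at the diabolical points of a biaxial spin}, arXiv:2607.26308.
\bibitem{WKB} Five-term recursions like ours were treated by the discrete WKB method in A. Garg, arXiv:cond-mat/0003114 and arXiv:cond-mat/0003156, and in J. Villain and A. Fort, Eur. Phys. J. B {\bf 17}, 69 (2000).
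\bibitem{KG2} E. Ke\c{c}ecio\u{g}lu and A. Garg, Phys. Rev. Lett. {\bf 88}, 237205 (2002).
\bibitem{Br} P. Bruno, Phys. Rev. Lett. {\bf 96}, 117208 (2006); arXiv:quant-ph/0511186.
\bibitem{LG} F. Li and A. Garg, Phys. Rev. B {\bf 83}, 132401 (2011).
\bibitem{foota} In the quadratic model, $h_y\ne0$ was excluded in Ref.~\cite{KG} through the imaginary part of the hopping in a tridiagonal frame. Equation (\ref{f}) takes the place of that frame here. The bound of two on the multiplicity is standard for five-diagonal matrices. The proof of (a) also allows real higher-order terms with $\Delta m=\pm2$, provided that the $p_j$ remain positive.
\bibitem{G95} A. Garg, Phys. Rev. B {\bf 51}, 15161 (1995).
\bibitem{GK} For Sturm's theorems for tridiagonal matrices, see F. R. Gantmacher and M. G. Krein, {\it Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems} (AMS Chelsea, Providence, 2002).
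\bibitem{footb} The overall sign is a matter of convention. Reference~\cite{Br} assumes an anisotropy that is even in ${\bf S}$, but its argument does not need this. The sum equals the Chern number on a large sphere in field space. There the Zeeman term dominates, and the ground state can be deformed into that of a free spin without closing the gap.
\end{thebibliography}
\end{document}
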